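\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerasm}{Assumption}
\newenvironment{asm}[1]{\renewcommand\theinnerasm{#1}\innerasm}{\endinnerasm}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\title{Exact and finite criteria for external univalence}
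\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A second-order generalized algebraic theory is externally univalent when the homotopy relations on its sorts behave as identity types, so that its constructions can be transported along homotopies. Bocquet gave sufficient conditions for this property. They include an infinite family of congruence operations, and were shown to be necessary only for certain cofibrant theories.

We give a criterion that is necessary and sufficient for every theory, and prove its equivalence with the existence of a left semi-model structure on contextual models. We deduce a syntactic criterion that needs no reflexivity data and consists of finitely many checks for a finite signature. We then determine when equations can be handled by finitely many checks. Over a $1$-truncated externally univalent theory, one term for each new equation is necessary and sufficient. Over a $2$-truncated one, adding a single equation makes external univalence $\Pi^0_2$-complete. Thus no criterion is both finite and exact for all theories.
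\end{abstract}

\maketitle

\section{Introduction}

A language for mathematical structures should not be able to tell equivalent structures apart. Bocquet \cite{Boc22} made this requirement precise for second-order generalized algebraic theories (SOGATs), under the name of \emph{external univalence}. Each sort of the theory is given a homotopy relation, such as isomorphism of objects or equivalence of types. The theory is externally univalent when these relations extend to identity types on its coclassifying category with families.

The main theorem of that paper \cite[Theorem 7.14]{Boc22} derives external univalence from three assumptions. Assumption (A1) is a parametricity translation that has an extra component recording reflexivity and validates every equation strictly. Assumption (A2) asks for a congruence operation from every representable type to every generating sort. Assumption (A3) asks that three families of types attached to each sort have centers and all paths. Two limitations are noted there. First, (A2) can be an infinite condition for a finite signature. Second, the assumptions are proved necessary only for retracts of theories without equations, and only when representable sorts have representable homotopy relations.

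Our main theorem (Theorem~\ref{thm:main}) gives a condition that is necessary and sufficient for every SOGAT, whatever its equations and homotopy relations. Each finite free model $M$ must be one end of a span $M\leftarrow Z\to N$ whose legs are surjective on every sort and jointly lift homotopies. The span need not be definable in the syntax or functorial in $M$, and it carries no reflexivity data. The theorem also identifies external univalence with a back-and-forth property, with an elimination rule for generating sorts, and with the existence of a left semi-model structure. The last equivalence was announced without proof in \cite[Claim 4.8]{Boc22}.

A parametricity translation is one source of such spans, and this gives a stronger form of Bocquet's syntactic criterion (Theorem~\ref{thm:finite}). An ordinary binary translation suffices. If there are $n$ generating sorts, of which $m$ are representable, then (A2) and (A3) are replaced by $3n+2mn$ terms. The new assumptions follow from the old ones.

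Ideally, one criterion would be both finite and exact. We show that this is impossible, and find the dimension in which it fails. Consider adding equations to an externally univalent theory.
\begin{itemize}
\item If the sorts are $1$-truncated, external univalence is preserved exactly when one specified type is inhabited for each equation. This is automatic for equations in $0$-truncated types (Theorem~\ref{thm:dimone}). In particular, a type theory with uniqueness of identity proofs stays externally univalent under arbitrary new equations between terms.
\item If the sorts are $2$-truncated, the problem is $\Pi^0_2$-complete, even for first-order theories and a single equation in a contractible type (Theorem~\ref{thm:complete}).
\end{itemize}

\subsection*{Example: the theory of categories}

Translate objects by isomorphisms, morphisms by commuting squares, and equalities of morphisms by the unit type. The finite criterion then asks for two things. One must be able to transport an element of each sort along a translated boundary; for morphisms this is conjugation. One must also fill an open square for each sort; for objects this sends isomorphisms $e:x_l\to x_r$, $f_l:x_l\to y_l$ and $f_r:x_r\to y_r$ to $f_r\circ e\circ f_l^{-1}$. We never have to say which translated elements are identities.

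\subsection*{Example: a theory of chain complexes}

Consider complexes $M_2\to M_1\to M_0$ of modules over a ring, with a null-homotopy of multiplication by a central element $a$ that vanishes strictly on $M_0$. This theory is externally univalent exactly when $a$ is not a zero divisor. For the integers and $a=2$ it is externally univalent, but satisfies neither Bocquet's assumptions nor our finite ones (Proposition~\ref{prop:counter}).

\subsection*{Related work}

\subsubsection*{Parametricity}
The graph model of Section~\ref{sec:finite} is Bocquet's model with its reflexivity component removed. It is related to univalent parametricity \cite{TTS21} and to the span models of Kapulkin and Lumsdaine \cite{KL18}. Building identity types one entry of a telescope at a time goes back to Gambino and Garner \cite{GG08}.

\subsubsection*{Semi-model structures}
Kapulkin and Lumsdaine \cite{KL18} construct left semi-model structures for particular type theories. Henry \cite{Hen16} completes any cylinder category to a semi-model category, and van den Berg \cite{vdB18} relates the dual notion to weak identity types. Proposition~\ref{prop:semi} is a version of Henry's construction; we prove it directly for the classes of maps of \cite{Boc22}. Lanari \cite{Lan18} uses path objects to obtain semi-model structures for Grothendieck's groupoids, and a proof of Henry's pushout conjecture for those theories has been announced in \cite{OAI26}. Our spans are close to the weak path objects of \cite{Hen20}, with the reflexivity data dropped.

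\subsubsection*{Principle of equivalence}
Spans of sortwise surjections and their back-and-forth properties are central to Makkai's logic with dependent sorts \cite{Mak95}. Bardomiano Mart\'inez and Henry \cite{BH25} prove homotopy invariance of the first-order language of a model category. Section~\ref{sec:bf} goes in the other direction and builds the homotopy theory from invariance.

\subsubsection*{Equations}
Bocquet \cite{Boc23} studies the conservativity of equational extensions, whereas we ask whether they stay externally univalent. The obstruction in dimension two is reminiscent of the identities among relations studied in \cite{SOK94}. Our reduction uses the uniform Higman embedding theorem, as does Chiodo's proof \cite{Chi14} of Lempp's theorem that torsion-freeness of finitely presented groups is $\Pi^0_2$-complete.

\section{Background}\label{sec:background}

Unlike \cite{Boc22}, we work classically with the axiom of choice.

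\subsection{Theories}

A SOGAT $\T$ is a category with families having unit types, $\Sigma$-types, and $\Pi$-types with representable domains. It is presented by generating sorts $S$ over contexts $\partial S$, some of them representable, by operations, and by equations between terms. It is contextual, so we identify contexts with closed types.

A \emph{basic} type is an instance $S(\sigma)$ of a generating sort. A \emph{monomial} is a type $\Pi_\Delta S(\sigma)$, where $\Delta$ is a telescope of basic representable types. Every type is isomorphic to a telescope of monomials, and every representable type to a telescope of basic representable types \cite[\S3.2]{Boc22}. We use these isomorphisms silently.

A list $R_1,\dots,R_n$ of generating representable sorts has a \emph{generic telescope}, over the context $(\sigma_1:\partial R_1,\ \sigma_2:R_1(\sigma_1)\to\partial R_2,\ \dots)$. Likewise, every monomial is an instance of a generic one.

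\subsection{External univalence}

We fix \emph{homotopy relations}: for each generating sort, a type $x\sim y$ over $(\sigma:\partial S,\ x,y:S(\sigma))$ and a term $\refl:x\sim x$. They extend pointwise to monomials.

\begin{defi}
For a term $x$ of a monomial $A=\Pi_\Delta S(\sigma)$, the \emph{singleton} at $x$ is
\[
\Sing_A(x)=(y:A)\times(x\sim y)\ \cong\ \Pi_{\delta:\Delta}\,\Sing_{S(\sigma(\delta))}(x(\delta)).
\]
Its \emph{center} is $(x,\refl)$. A \emph{tower} is a type isomorphic to a telescope of singletons.
\end{defi}

Every tower has a term. Towers are closed under substitution and $\Sigma$-types. They are also closed under $\Pi$-types with representable domain, since these distribute over $\Sigma$-types and preserve singletons.

\emph{Weakly stable identity types} assign to each term $x$ of a type $A$ over $\Gamma$ a type $\Id_{\Gamma,A,x}$ over $\Gamma.A$ and a term $\refl$ of $\Id_{\Gamma,A,x}[x]$, subject to the following rule. For $f:\Theta\to\Gamma$, put $K=\Sigma(A,\Id_{\Gamma,A,x})[f]$ and $k_0=(x,\refl)[f]$. For every type $P$ over $\Theta.K$ and term $d$ of $P[k_0]$, there is a term $j$ of $P$ such that $\Id_{\Theta,P[k_0],d}[j[k_0]]$ has a term.

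We write $\Id_A$ for the identity type of the generic term of $A$; it lies over $\Gamma.A.A$. A type $A$ is \emph{contractible} if both $A$ and $\Id_A$ have terms.

\begin{defi}[\cite{Boc22}]
The theory $\T$ satisfies \emph{external univalence} if it has weakly stable identity types with the following properties.
\begin{itemize}
\item Saturation: the generic singleton of each generating sort is contractible.
\item Function extensionality: $\Pi_{a:A}\,\Sigma(B,\Id_{\Gamma.A,B,f(a)})$ is contractible for every representable $A$ and every term $f$ of $\Pi_AB$.
\end{itemize}
\end{defi}

\subsection{Models}

By a \emph{model} we mean a functor $M:\T\to\mathbf{Set}$ that preserves the terminal object and the pullbacks of the projections $\Gamma.A\to\Gamma$. For $u\in M(\Gamma)$, let $M_A(u)$ be the fiber of $M(\Gamma.A)$ over $u$. Thus $M_{A[f]}(u)=M_A(f(u))$.

The category $\Mod_\T$ of models is locally finitely presentable, with limits and filtered colimits computed pointwise. The \emph{finite free models} are the functors $F\Theta=\T(\Theta,-)$. The set $(F\Theta)_A(u)$ consists of the terms of $A[u]$, and $F$ sends pullbacks of projections to pushouts.

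These models are equivalent to the contextual models of \cite[\S3.3]{Boc22}. This is Uemura's correspondence between theories and democratic models \cite{Uem23}, stated there for representable map categories. We recall the construction in our setting.

The objects of a contextual model are telescopes $\Delta$ of basic representable sorts, and the elements of $X$ over $\Delta$ are the closed elements of $\Delta\to X$. So contextual models and their morphisms are determined by their closed elements. Conversely, given $M$, take as objects the pairs $(\Delta,\xi)$, with $\Delta$ a generic telescope over $\Xi$ and $\xi\in M(\Xi)$. Take $M_{\Delta\to\Delta'}(\xi,\xi')$ as morphisms, and interpret $X$ by the presheaf $(\Delta,\xi)\mapsto M_{\Delta\to X}(\xi)$. The category and presheaf laws are equations of $\T$. Context extension appends an entry to the telescope, and $\Sigma$- and $\Pi$-types are preserved by distributivity and currying.

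\begin{rem}\label{rem:equations}
For $s:\Gamma\to X$ and a generic telescope $\Delta$ over $\Xi$, let
\[
s^\Delta:\Xi.(\Delta\to\Gamma)\longrightarrow\Xi.(\Delta\to X)
\]
be postcomposition with $s$. Suppose that $\T$ extends $\T_0$ by equations $s=t$. By the description above, $\Mod_\T$ is equivalent to the full subcategory of $\Mod_{\T_0}$ on which $M(s^\Delta)=M(t^\Delta)$ for all these equations and all $\Delta$.
\end{rem}

Under this equivalence, the classes of maps of \cite{Boc22} become the following.

\begin{defi}
For $f:M\to N$, consider the maps $M_A(u)\to N_A(fu)$.
\begin{itemize}
\item $f$ is a \emph{trivial fibration} if they are surjective for all monomials $A$, or equivalently for all types.
\item $f$ is a \emph{fibration} if they are surjective for all singletons $A$.
\item $f$ is a \emph{weak equivalence} if, for every monomial $A$, every $u$ and every $b\in N_A(fu)$, there is $a\in M_A(u)$ such that $fa\sim b$ has an element in $N$.
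\end{itemize}
The \emph{cofibrations} are the maps with the left lifting property against trivial fibrations. An \emph{expansion} is a transfinite composite of pushouts of maps $F\Gamma\to F(\Gamma.K)$, with $K$ a singleton.
\end{defi}

A map is a trivial fibration exactly when it is both a fibration and a weak equivalence. Indeed, given $b$ and a homotopy $p:fa\sim b$, a fibration lifts the point $(b,p)$ of the singleton at $a$. The converse is immediate.

By the small object argument, every map factors as a cofibration followed by a trivial fibration, and also as an expansion followed by a fibration. By the retract argument, these classes form a \emph{left semi-model structure} in the sense of \cite{KL18} exactly when the weak equivalences are closed under retracts, satisfy $2$-out-of-$3$, and include the expansions with cofibrant domain.

\subsection{Paths in models}

Assume in this subsection that $\T$ satisfies external univalence. For $a,b\in M_A(u)$, write $a\simeq b$ if $M_{\Id_A}(u,a,b)$ is nonempty. Let $\pi_0M_A(u)$ be the quotient by this relation.

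\begin{lem}\label{lem:paths}
The following hold in every model.
\begin{enumerate}
\item $\simeq$ is an equivalence relation, compatible with $M_{A[f]}(u)=M_A(f(u))$. It is preserved by maps of types over a context and by morphisms of models.
\item If $a\simeq a'$ and $b\in M_B(u,a)$, then $(a,b)\simeq(a',b')$ in $\Sigma(A,B)$ for some $b'$.
\item A path from $u$ to $v$ in $M(\Gamma)$ induces a bijection $\pi_0M_A(u)\to\pi_0M_A(v)$, naturally in $M$.
\item Singletons are contractible. For a monomial $A$, we have $a\simeq b$ if and only if $a\sim b$ has an element.
\end{enumerate}
\end{lem}
\begin{proof}
The first three items are the usual path inductions, performed in generic contexts and then evaluated in $M$. Since elimination is available after substitution, $\Id_A[f]$ and $\Id_{A[f]}$ map to each other. This gives the compatibility in (1), and shows that contractibility is stable under substitution.

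Suppose that $B$ is contractible and $A$ is representable. Any $f,g:\Pi_AB$ give two points $(f,\refl)$ and $(g,h)$ of the type that function extensionality makes contractible. So $\Pi_AB$ is contractible. With saturation, this shows that singletons are contractible. If $p:a\sim b$, then $(a,\refl)\simeq(b,p)$, so $a\simeq b$. Conversely, apply (2) to $\refl:a\sim a$.
\end{proof}

\section{Identity types from back-and-forth equivalence}\label{sec:bf}

We now construct identity types from a relation that carries no higher-dimensional data. External univalence is no longer assumed.

\begin{defi}
A \emph{back-and-forth system} on a model $M$ is a symmetric relation $\approx$ on each set $M(\Gamma)$ with the following \emph{extension property}: if $u\approx v$ and $a\in M_A(u)$, then $(u,a)\approx(v,b)$ for some $b\in M_A(v)$. We write $\equiv$ for the union of all back-and-forth systems on $M$.
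\end{defi}

\begin{lem}\label{lem:equiv}
The relation $\equiv$ is a back-and-forth system and an equivalence relation. It is preserved by $M(f)$ for every morphism $f$ of $\T$. If $u\equiv v$, then $M_A(u)$ is nonempty exactly when $M_A(v)$ is.
\end{lem}
\begin{proof}
Unions of back-and-forth systems, equality, and the composite of $\equiv$ with itself are back-and-forth systems. So is the collection of all pairs $(f(u),f(v))$ with $u\equiv v$: extend at the type $A[f]$ and apply the map $\Gamma.A[f]\to\Gamma'.A$ induced by $f:\Gamma\to\Gamma'$. The last claim follows from the extension property.
\end{proof}

\begin{asm}{(BF)}
In every finite free model $M$, we have $(u,k)\equiv(u,k')$ for every singleton $K$ over a context $\Gamma$, every $u\in M(\Gamma)$, and all $k,k'\in M_K(u)$.
\end{asm}

We assume (BF) in the rest of this section. It extends from singletons to towers by induction on their length. Indeed, for two points $(k,l)$ and $(k',l')$, the extension property gives $l''$ with
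\[
(u,k,l)\equiv(u,k',l'')\equiv(u,k',l').
\]

\begin{lem}\label{lem:elim}
Let $K$ be a tower over $\Gamma$ with a term $k_0$. Let $P$ be a type over $\Gamma.K$ and $d$ a term of $P[k_0]$. There is a term $j$ of $P$ such that, for every type $Q$ over $\Gamma.K.P$, if $Q[j]$ has a term then so does $Q[k_0,d]$.
\end{lem}
\begin{proof}
Work in $F(\Gamma.K)$, and let $\pi:\Gamma.K\to\Gamma$ be the projection. By (BF), $(\pi,k_0[\pi])\equiv\id$. Extension gives a term $j$ of $P$ with
\[
(\pi,k_0[\pi],d[\pi])\equiv(\id,j).
\]
If $Q[j]$ has a term, then so does $Q[k_0,d][\pi]$, by Lemma~\ref{lem:equiv}. Now substitute $k_0$.
\end{proof}

\begin{lem}\label{lem:intro}
For every term $x$ of a type $A$ over $\Gamma$, there is a type $I$ over $\Gamma.A$ such that $I[x]$ has a term and $\Sigma(A,I)$ is a tower.
\end{lem}
\begin{proof}
We use induction on the number of monomials in $A$. The empty telescope is trivial. Let $A=\Sigma(A_1,B)$ with $B$ a monomial, and let $x=(x_1,b)$. The induction hypothesis gives $I_1$ and a tower $K=\Sigma(A_1,I_1)$ with a term $k_0=(x_1,r)$. Apply Lemma~\ref{lem:elim} to $B$ and $b$, obtaining $j(y_1,p):B(y_1)$. Put
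\[
I(y_1,y_2)=(p:I_1(y_1))\times(j(y_1,p)\sim y_2).
\]
Then $\Sigma(A,I)\cong\Sigma(K,\Sing_B(j))$ is a tower. The type $Q(k,y_2)=(j(k)\sim y_2)$ has the term $\refl$ at $y_2=j(k)$. It therefore has a term at $(k_0,b)$, which together with $r$ is a term of $I[x]$.
\end{proof}

\begin{thm}\label{thm:bf}
If $\T$ satisfies (BF), then it satisfies external univalence. Its identity types can be chosen so that every $\Sigma(A,\Id_{\Gamma,A,x})$ is a tower.
\end{thm}
\begin{proof}
Choose $\Id_{\Gamma,A,x}$ and $\refl$ by Lemma~\ref{lem:intro}. Take $\Theta,K,k_0,P,d$ as in the elimination rule. The type $K$ is a tower, so Lemma~\ref{lem:elim} provides $j$.

For the computation rule, let $Q=\Id_{\Theta.K,P,j}$. Since $Q[j]$ has a term, so does $Q[k_0,d]$. The tower $\Sigma(P,Q)[k_0]$ over $\Theta$ thus has a term with first component $j[k_0]$, and another with first component $d$. By (BF) and Lemma~\ref{lem:equiv},
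\[
(\id,j[k_0])\equiv(\id,d)\qquad\text{in }F\Theta.
\]
The type $\Id_{\Theta,P[k_0],d}$ has a term at $d$, and hence at $j[k_0]$.

Every tower $K$ over $\Gamma$ is contractible. It has a term. Moreover, for the generic variables $(\gamma,k,k')$, we have $(\gamma,k,k)\equiv(\gamma,k,k')$ in $F(\Gamma.K.K)$, and $\Id_K$ has a term at the former. The types occurring in saturation and function extensionality are towers, so both properties hold.
\end{proof}

\section{Characterizing external univalence}\label{sec:exact}

\subsection{Correspondences}

\begin{defi}
A \emph{correspondence} on a model $M$ is a span $M\xleftarrow{l}Z\xrightarrow{r}N$ of models such that $l$ and $r$ are trivial fibrations and $(l,r):Z\to M\times N$ is a fibration.
\end{defi}

\begin{lem}\label{lem:corr}
If every finite free model has a correspondence, then (BF) holds.
\end{lem}
\begin{proof}
We compose the span with its converse. Put $u\approx v$ if there are $e,e'\in Z(\Gamma)$ with $le=u$, $le'=v$ and $re=re'$. This relation is symmetric. Given $a\in M_A(u)$, lift it along $l$ to $\tilde a\in Z_A(e)$. Then lift $r\tilde a$ along $r$ to $\tilde b\in Z_A(e')$. We get $(u,a)\approx(v,l\tilde b)$, so $\approx$ is a back-and-forth system.

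Now let $K$ be a singleton and $k,k'\in M_K(u)$. Lift $u$ along $l$ to $e\in Z(\Gamma)$, and let $c\in N_K(re)$ be the center. The fibration $(l,r)$ lifts both $(k,c)$ and $(k',c)$ to $Z_K(e)$. Hence $(u,k)\approx(u,k')$.
\end{proof}

\subsection{Elimination into generating sorts}

The next condition is syntactic and mentions only the given homotopy relations.

\begin{asm}{(J)}
For every tower $K$ over a context $\Gamma$, term $k_0$ of $K$, monomial $P$ over $\Gamma.K$ and term $d$ of $P[k_0]$, there is a term $j$ of $P$ such that $j[k_0]\sim d$ has a term.
\end{asm}

\begin{lem}\label{lem:J}
Assumption (J) implies (BF).
\end{lem}
\begin{proof}
In a model $M$, let $\approx$ consist of the pairs $(h(u,k),h(u,k'))$, where $K$ is a tower over some $\Gamma$, $h:\Gamma.K\to X$ is a morphism, $u\in M(\Gamma)$, and $k,k'\in M_K(u)$. This relation is symmetric, is preserved by morphisms of $\T$, and contains the pairs in (BF). It suffices to check its extension property for a monomial $A$ over $X$.

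Let $a\in M_A(h(u,k))$. The context
\[
\Gamma_1=(\gamma:\Gamma,\ k_0:K(\gamma),\ d:A(h(\gamma,k_0)))
\]
has the element $(u,k,a)$ in $M$. Over $\Gamma_1$, Assumption (J) gives a term $j$ of $A[h]$ and a homotopy $\beta:j[k_0]\sim d$. Consider the tower $K_1=\Sigma(K,\Sing(j))$ over $\Gamma_1$, with the map to $X.A$ that sends $(k'',y,p)$ to $(h(\gamma,k''),y)$. Over $(u,k,a)$ it has the points $(k,a,\beta)$ and $(k',j(k'),\refl)$. They witness $(h(u,k),a)\approx(h(u,k'),j(k'))$.
\end{proof}

\subsection{The semi-model structure}

\begin{prop}\label{prop:semi}
If $\T$ satisfies external univalence, then $\Mod_\T$ is a left semi-model category.
\end{prop}
\begin{proof}
We first show that $f:M\to N$ is a weak equivalence if and only if all maps
\[
\pi_0M_A(u)\to\pi_0N_A(fu)
\]
are bijective. By Lemma~\ref{lem:paths}(4), being a weak equivalence means that they are surjective for monomials. Surjectivity passes to $\Sigma$-types. Given $(b,b')$, choose $a$ with $fa\simeq b$, then $b''$ with $(b,b')\simeq(fa,b'')$, and finally $a'$ with $fa'\simeq b''$. So the maps are surjective for all types. Surjectivity for $\Id_A$ gives injectivity for $A$.

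Closure under retracts and two cases of $2$-out-of-$3$ follow. For the third case, suppose that $f:M\to N$ and $gf:M\to L$ are weak equivalences, and let $v\in N(\Gamma)$. Choose $u$ with $fu\simeq v$. By Lemma~\ref{lem:paths}(3), the map $\pi_0N_A(v)\to\pi_0L_A(gv)$ is isomorphic to the corresponding map at $fu$, which is bijective. Weak equivalences are also closed under filtered colimits, since every element comes from some stage.

For a singleton $K$ with center $c$, the map $F\Gamma\to F(\Gamma.K)$ is a weak equivalence. Indeed, let $b(k)$ be a term over $\Gamma.K$ whose type does not depend on $k$. Then $b(c)\simeq b(k)$ by Lemma~\ref{lem:paths}(1) and (4).

Call a model \emph{flat} if it is a filtered colimit of finite free models. Flat models are closed under filtered colimits and retracts \cite{AR94}. Let $M=\operatorname{colim}F\Gamma_i$ be flat, let $A$ be a type over $\Gamma$, and let $u\in M(\Gamma)$. After passing to a cofinal diagram, $u$ comes from compatible maps $u_i:\Gamma_i\to\Gamma$. The pushout $M\to M'$ of $F\Gamma\to F(\Gamma.A)$ along $u$ is then the filtered colimit of the maps
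\[
F\Gamma_i\to F(\Gamma_i.A[u_i]).
\]
So $M'$ is flat, and $M\to M'$ is a weak equivalence if $A$ is a singleton. By transfinite induction, cofibrant models are flat, and expansions with cofibrant domain are weak equivalences.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
For any SOGAT $\T$ equipped with homotopy relations, the following are equivalent.
\begin{enumerate}
\item $\T$ satisfies external univalence.
\item Every finite free model has a correspondence.
\item $\T$ satisfies (BF).
\item $\T$ satisfies (J).
\item The cofibrations, fibrations and weak equivalences make $\Mod_\T$ a left semi-model category.
\end{enumerate}
\end{thm}
\begin{proof}
Each of (2) and (4) implies (3), by Lemmas~\ref{lem:corr} and~\ref{lem:J}. Theorem~\ref{thm:bf} shows that (3) implies (1), and Proposition~\ref{prop:semi} that (1) implies (5). It remains to derive (2) and (4) from (5).

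For (2), a finite free model $M$ is cofibrant. Factor its diagonal as an expansion $M\to Z$ followed by a fibration $Z\to M\times M$. Since singletons have centers, the projections $M\times M\to M$ are fibrations. The two legs $Z\to M$ are therefore fibrations. They are weak equivalences by $2$-out-of-$3$, and hence trivial fibrations.

For (4), let $K$ be a tower over $\Gamma$. The map $F\Gamma\to F(\Gamma.K)$ is an expansion with cofibrant domain. Its retraction $F(k_0)$ is thus a weak equivalence. At the element $\id\in F(\Gamma.K)(\Gamma.K)$, this is the statement of (J).
\end{proof}

\section{Proving external univalence from generators}\label{sec:finite}

\subsection{Internal model in graphs}

Let $\mathbf{Graph}(\T)$ be the pre-reflexive graph model of \cite[\S6]{Boc22} with all reflexivity components deleted. An object is a context $\Gamma$ with a type $\Gamma_E(\gamma_l,\gamma_r)$ of edges. A type over it is a type $A$ with a family $A_E(\gamma_e,a_l,a_r)$, and is representable when both components are. The type formers are given by
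\begin{align*}
\Sigma(A,B)_E(\gamma_e,(a_l,b_l),(a_r,b_r))&=(a_e:A_E(\gamma_e,a_l,a_r))\times B_E((\gamma_e,a_e),b_l,b_r),\\
\Pi(A,B)_E(\gamma_e,f_l,f_r)&=\forall a_l\,a_r\,a_e\to B_E((\gamma_e,a_e),f_l(a_l),f_r(a_r)),
\end{align*}
and the unit type has the unit type of edges.

\begin{asm}{(B1)}
The projection $\mathbf{Graph}(\T)\to\T$ has a structure-preserving section. That is, we are given edge components for the generating sorts and operations that satisfy the equations of $\T$.
\end{asm}

We write $\Gamma_E$, $A_E$ and $a_E$ for the components of this section, and $\Gamma^E$ for the context $(\gamma_l,\gamma_r,\gamma_e)$. Put
\[
\overrightarrow{A}(\gamma_e,a_l)=(a_r:A(\gamma_r))\times A_E(\gamma_e,a_l,a_r),
\]
and define $\overleftarrow{A}(\gamma_e,a_r)$ symmetrically.

\subsection{Transport and filling}

\begin{asm}{(B2)}
For each generating sort $S$, the types $\overrightarrow{S}$ and $\overleftarrow{S}$ have terms, called their centers.
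\end{asm}

\begin{asm}{(B3)}
For each generating sort $S$, with generic singleton $K$ over $\partial S.S$, the type $K_E$ has a term over $((\partial S.S)^E,\ k_l,\ k_r)$.
\end{asm}

If $R$ is a representable sort, then $\overrightarrow{R}$ and $\overleftarrow{R}$ are representable. So functions out of them form types, and the next assumption can quantify over a generic motive. Let $\Xi_S$ be the context $(\sigma_l,\sigma_r,\sigma_e,b_l,b_r)$ of the type $S_E$.

\begin{asm}{(B4)}
Let $R$ be a generating representable sort and $S$ a generating sort. Let $L$ be $\overrightarrow{R}$ or $\overleftarrow{R}$, with center $c$. Over the context of $L$ there is a term
\[
\theta:L\to\Xi_S,\quad d:S_E(\theta(c)),\quad k:L\ \ \vdash\ \ S_E(\theta(k)).
\]
\end{asm}

No computation rule is required in (B4), and no uniqueness in (B2).

\begin{lem}\label{lem:transport}
Under (B1), (B2) and (B4), the types $\overrightarrow{A}$ and $\overleftarrow{A}$ have terms for every type $A$.
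\end{lem}
\begin{proof}
Such terms compose along $\Sigma$-types. By symmetry, it suffices to treat $\overrightarrow{A}$ for a monomial $A=\Pi_\Delta S(\sigma)$. Fix $\gamma_e$ and $f_l$, and introduce a variable $\delta_r:\Delta(\gamma_r)$. The type $L=\overleftarrow{\Delta}(\gamma_e,\delta_r)$ is isomorphic to a telescope $L_1,\dots,L_n$, each entry of which is an instance of some $\overleftarrow{R}$. Taking centers successively gives a term $c=(\delta_l^0,\delta_e^0)$ of $L$.

For any $\theta:L\to\Xi_S$ and $k:L$, we can pass from $S_E(\theta(c))$ to $S_E(\theta(k))$. Let $k^{(i)}$ have the entries $k_1,\dots,k_i$, followed by successive centers. Thus $k^{(0)}=c$ and $k^{(n)}=k$. Assumption (B4) for $L_i$ passes from $k^{(i-1)}$ to $k^{(i)}$.

Define $(f_r(\delta_r),d)$ to be the center of $\overrightarrow{S}(\sigma_E(\gamma_e,\delta_e^0),f_l(\delta_l^0))$, and put
\[
\theta(\delta_l,\delta_e)=(\sigma_E(\gamma_e,\delta_e),\ f_l(\delta_l),\ f_r(\delta_r)).
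\]
Then $d$ is a term of $S_E(\theta(c))$, so we obtain a term of $S_E(\theta(\delta_l,\delta_e))$. Abstracting over $\delta_l,\delta_r,\delta_e$ gives a term of $A_E(\gamma_e,f_l,f_r)$.
\end{proof}

\begin{thm}\label{thm:finite}
A SOGAT with homotopy relations that satisfies (B1)--(B4) satisfies external univalence.
\end{thm}
\begin{proof}
For a model $M$, put $Z(\Gamma)=M(\Gamma^E)$. The set $Z_A(\gamma_e)$ consists of the triples $(a_l,a_r,a_e)$ in $M$, compatibly with substitution. So $Z$ is a model, with two projections to $M$. They are trivial fibrations by Lemma~\ref{lem:transport}.

A singleton $K$ is a product over some $\Delta$ of instances of a generic singleton. By the formula for $\Pi$-types, $K_E(\gamma_e,k_l,k_r)$ is a product over $(\delta_l,\delta_r,\delta_e)$ of instances of the type in (B3). It therefore has a term, so $Z\to M\times M$ is a fibration. Now apply Theorem~\ref{thm:main}.
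\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{prop:compare}
Assumptions (A1)--(A3) of \cite{Boc22} imply (B1)--(B4).
\end{prop}
\begin{proof}
Forgetting reflexivity in (A1) gives (B1), and the centers in (A3) give (B2). By \cite[\S\S7.4--7.5]{Boc22}, the theory has saturated identity types for which $\overrightarrow{S}$ and $\overleftarrow{S}$ have all paths. Transport along these paths gives (B4). For (B3), Lemma~\ref{lem:transport} provides an edge from $k_l$ to some $k_r'$. Saturation gives a path from $k_r'$ to $k_r$, along which we transport the edge.
\end{proof}

Bocquet \cite[Theorem 7.15]{Boc22} derives (A1)--(A3) from external univalence under the hypotheses of the next corollary.

\begin{cor}\label{cor:cofibrant}
Let $\T$ be a retract of a SOGAT without equations, and suppose that its generating representable sorts have representable homotopy relations. Then external univalence is equivalent to (B1)--(B4). In particular, it is semi-decidable for finite signatures of this kind.\qed
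\end{cor}

\begin{rem}
Assumption (B4) cannot be omitted. Take representable sorts $X$ and $H(x,y)$, with operations making $H$ an equivalence relation on $X$. Use $H$ for both $\sim_X$ and $X_E$, and the unit type for $\sim_H$ and $H_E$. Then (B1)--(B3) hold. External univalence would give a term of $H(x,y)\to H(f(x),f(y))$ for a variable $f:X\to X$. The interpretation in sets shows that there is none.
\end{rem}

\section{Equations}\label{sec:equations}

We equip an externally univalent theory with the identity types of Theorem~\ref{thm:bf}. It has \emph{dimension at most $n$} if its generating sorts are $n$-truncated. By function extensionality and closure under $\Sigma$-types, all its types are then $n$-truncated. An extension by equations inherits the homotopy relations.

\subsection{Dimension one}

Let $\T_0$ be externally univalent of dimension at most $1$, and let $M$ be a model. Let $\G_M(\Gamma)$ be the groupoid with objects $M(\Gamma)$ and hom-sets $\pi_0M_{\Id_\Gamma}(u,v)$. The action on paths makes it functorial in $\Gamma$. Let $ZM(\Gamma)$ be its set of arrows.

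\begin{lem}\label{lem:groupoid}
The functor $ZM$ is a model, and source and target make it a correspondence on $M$. If $A$ is $0$-truncated, then $\G_M(\Gamma.A)\to\G_M(\Gamma)$ is faithful.
\end{lem}
\begin{proof}
Paths from $(u,a)$ to $(v,b)$ in $\Gamma.A$ correspond to pairs of a path $p$ from $u$ to $v$ and a path $q$ from the transport $p_*a$ to $b$. Since $\Id_\Gamma(u,v)$ is $0$-truncated, $(p,q)\simeq(p,q')$ holds exactly when $q\simeq q'$. So the arrows from $(u,a)$ to $(v,b)$ over $[p]$ are in bijection with
\[
\pi_0M_{\Id_A}(v,p_*a,b).
\]
Transport in $A[f]$ along $p$ agrees, up to a path, with transport in $A$ along $\ap_f(p)$. By path induction, the comparison map between the two sets of arrows is concatenation with that path, and is thus bijective. Hence $ZM$ preserves pullbacks of projections. It also preserves the terminal object.

By Lemma~\ref{lem:paths}(3), the displayed set is nonempty for some $b$ when $a$ is given, and for some $a$ when $b$ is given. It is always nonempty if $A$ is a singleton. These are the three lifting conditions. It has at most one element if $A$ is $0$-truncated.
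\end{proof}

\begin{thm}\label{thm:dimone}
Let $\T_0$ be externally univalent of dimension at most $1$. Let $\T$ be its extension by a set of equations $s=t$ between morphisms $\Gamma\to X$ of $\T_0$. Then $\T$ is externally univalent if and only if, for each equation, $\T$ has a term
\begin{equation}\label{eq:coh}
u,v:\Gamma,\quad p:\Id_\Gamma(u,v)\ \ \vdash\ \ \Id_{\Id_X}(\ap_s(p),\ap_t(p)),
\end{equation}
where $\Id$ and $\ap$ come from $\T_0$. Such a term always exists for an equation between terms of a $0$-truncated type.
\end{thm}
\begin{proof}
Suppose that $\T$ is externally univalent. The pair $(v,p)$ ranges over a tower of $\T_0$, which remains a tower in $\T$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:elim}, it suffices to give \eqref{eq:coh} at $(u,\refl)$. There both paths are identified with reflexivity at $s(u)=t(u)$.

Conversely, assume \eqref{eq:coh}, and let $M$ be a model of $\T$. Form $ZM$ as a model of $\T_0$. We show that it is a model of $\T$. By Remark~\ref{rem:equations}, we must check that $\G_M(s^\Delta)=\G_M(t^\Delta)$ for each generic telescope $\Delta$ over $\Xi$. These functors agree on objects. Consider an arrow $\alpha:(\xi,f)\to(\xi',f')$ lying over the class of a path $p$ in $\Xi$.

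Lift $p$ to a path $\kappa$ from $(\xi,\id)$ to some $(\xi',b)$ in the type
\[
(\xi':\Xi)\times(\Delta(\xi')\to\Delta(\xi)).
\]
Postcomposition with $f$ gives an arrow $[f\kappa]:(\xi,f)\to(\xi',f\circ b)$ over $[p]$. The two functors send it to $[(s\circ f)\kappa]$ and $[(t\circ f)\kappa]$. These are equal because $s\circ f=t\circ f$ in $M$.

The remaining factor $\alpha\circ[f\kappa]^{-1}$ lies over an identity. It is thus represented by a path $q$ in $\Delta(\xi')\to\Gamma$. By function extensionality in $\T_0$, its two images agree if $\ap_s(q(\delta))$ and $\ap_t(q(\delta))$ are identified under the binder $\delta:\Delta(\xi')$. The term \eqref{eq:coh} provides this identification.

So $M\leftarrow ZM\to M$ lies in $\Mod_\T$. Its lifting conditions need only be checked on generic monomials and singletons, which come from $\T_0$. It is therefore a correspondence for $\T$, and Theorem~\ref{thm:main} applies.

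Finally, let $s$ and $t$ be terms of a $0$-truncated type $A$, viewed as sections of $\Gamma.A\to\Gamma$. For a model $M$ of $\T$, the functors $\G_M(s)$ and $\G_M(t)$ are sections of a faithful functor and agree on objects. So they are equal. Taking $M$ to be free on $(u,v,p)$ gives \eqref{eq:coh}.
\end{proof}

\subsection{Dimension two}

Let $\Lambda$ be a finitely presented ring with a central element $a$. We define a finite first-order theory $\K_0(\Lambda,a)$. Its sorts are
\[
C_0,\qquad C_1(x)\ \ (x:C_0),\qquad C_2(z)\ \ (z:C_1(0)),\qquad C_3(w)\ \ (w:C_2(0)).
\]
The first three sorts have zero, sums, opposites, and multiplication by each generator of $\Lambda$, subject to the module laws and the relations of $\Lambda$. These operations also act on indices: if $p:C_1(x)$ and $p':C_1(x')$, then $p+p':C_1(x+x')$. The last sort expresses equality with zero. It has a constant $0:C_3(0)$, any two elements of $C_3(w)$ are equal, and an element of $C_3(w)$ forces $w=0$.

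There are two further $\Lambda$-linear operations, for $x:C_0$ and $p:C_1(x)$:
\[
h_0(x):C_1(ax),\qquad h_1(p):C_2(ap-h_0(x)).
\]
They satisfy $h_1(h_0(x))=0$, and $h_1(z)=aw$ for $w:C_2(z)$. A model is thus a complex $M_2\to M_1\to M_0$ of left $\Lambda$-modules, with differential $\dd$ and linear maps $h_0,h_1$, such that
\[
\dd h_0=a,\qquad \dd h_1+h_0\dd=a,\qquad h_1\dd=a,\qquad h_1h_0=0.
\]
The homotopy relation on $C_n$ is $x\sim y=C_{n+1}(y-x)$ for $n\le2$, with $\refl=0$. On $C_3$ it is the unit type.

Let $\K(\Lambda,a)$ be the extension by the single equation
\[
x:C_0\ \ \vdash\ \ (ax,h_0(x))=(0,0)\ :\ (y:C_0)\times C_1(y).
\]
The type of this equation is the singleton at $0$. For both theories, the models form an abelian category whose limits and colimits are computed degreewise.

\begin{prop}\label{prop:koszul}
The theory $\K_0(\Lambda,a)$ is externally univalent of dimension at most $2$. The theory $\K(\Lambda,a)$ is externally univalent if and only if multiplication by $a$ is injective on $\Lambda$.
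\end{prop}
\begin{proof}
Let $D^i$ be the free model on an element of degree $i$. For both theories, $D^2=(\Lambda\xrightarrow{1}\Lambda\to0)$. For $\K_0$, the model $D^1$ has the bases $\{h_1p\}$, $\{p,h_0\dd p\}$ and $\{\dd p\}$. Thus
\begin{align*}
D^1&=(\Lambda\xrightarrow{(a,-1)}\Lambda^2\xrightarrow{(1,a)}\Lambda)&&\text{for }\K_0,\\
D^1&=(\Lambda\xrightarrow{a}\Lambda\to\Lambda/a\Lambda)&&\text{for }\K.
\end{align*}
Call a complex \emph{exact} if it is exact at all three places when padded with zeros. Then $D^2$ and the first $D^1$ are exact. The second $D^1$ is exact precisely when multiplication by $a$ is injective.

Suppose that $D^1$ is exact. A point $(y,p)$ of a singleton for $C_0$ or $C_1$ is freely determined by $p$, since $y=x+\dd p$. The singletons for $C_2$ and $C_3$ have a unique point. Hence, for a tower $K$,
\[
F(\Gamma.K)\cong F\Gamma\oplus D,
\]
where $D$ is a sum of copies of $D^1$ and $D^2$. A term $k_0$ of $K$ gives a retraction onto $F\Gamma$. Its kernel is isomorphic to $D$, and so is exact.

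A surjection with exact kernel is a trivial fibration. For $C_0$ this is surjectivity. For $C_1$ and $C_2$, choose any preimage and correct its boundary by an element of the kernel. For $C_3$, a cycle of degree $2$ in the kernel is zero. Thus (J) holds, and the theory is externally univalent.

By saturation, the identity types of $C_n$ are equivalent to instances of $C_{n+1}$ for $n\le2$, and $C_3$ is a proposition. This gives the bound on the dimension.

Conversely, suppose that $ba=0$ with $b\ne0$, and work in $\K$. Over the singleton $(y:C_0,\ p:C_1(y))$ at $0$, the term $b\,h_1(p)$ has type $C_2(0)$. The type $C_3(b\,h_1(p))$ has a term at the center. If (J) held, it would have a term over the singleton, forcing $b\,h_1p=0$ in $D^1$. This contradicts $b\ne0$.
\end{proof}

\begin{prop}\label{prop:counter}
The theory $\K(\Z,2)$ is externally univalent, but does not satisfy (B1) and (B2). In particular, it does not satisfy (A1)--(A3).
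\end{prop}
\begin{proof}
External univalence follows from Proposition~\ref{prop:koszul}. Suppose that (B1) and (B2) hold, and let $Q=F(C_0^E)$. For every model $M$, the model $M\circ(-)^E$ has the set $\mathrm{Hom}(Q,M)$ in degree $0$. This set therefore has an abelian group structure, natural in $M$ and killed by $2$.

By the Yoneda lemma, its zero comes from the map $Q\to0$, and its addition from a map $Q\to Q\oplus Q$. So its zero is the usual one, and its addition is a homomorphism for the usual addition. The Eckmann--Hilton argument shows that the two additions agree. Hence $2\cdot\id_Q=0$.

Now build $Q$ one variable at a time, and consider degrees $0$ and $1$ only. A variable of sort $C_0$ adds a summand $\Z/2$ in degree $0$. A variable of sort $C_1$ adds a summand $\Z$ in degree $1$. Variables of the other two sorts change neither degree. It follows that $Q_1=0$, and that the variables of sort $C_0$ form a basis of $Q_0$ over $\Z/2$. These variables include the endpoints $x_l$ and $x_r$.

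Let $M$ be $\Z/2$ concentrated in degree $0$. There is then a map $Q\to M$ with $x_l\mapsto0$ and $x_r\mapsto1$, which is an edge from $0$ to $1$. By (B2), we can transport $0:C_1(0)$ along it to an element of $C_1(1)$. But $M$ has no such element.
\end{proof}

We use two results from computability theory. If $W_e$ is the $e$-th recursively enumerable set, then $\{e\mid W_e=\N\}$ is $\Pi^0_2$-complete \cite[\S13.2]{Rog67}. Also, from a recursive presentation of a group one can compute a finitely presented group and an explicit embedding into it \cite[Theorem 2.2]{Chi14}.

\begin{thm}\label{thm:complete}
External univalence of finitely presented SOGATs with homotopy relations is $\Pi^0_2$-complete. It is already $\Pi^0_2$-hard for the theories $\K(\Lambda,a)$.
\end{thm}
\begin{proof}
Derivability over a finite signature is recursively enumerable. Assumption (J) says that for all derivations of certain premises there is a derivation of a conclusion. So the property is $\Pi^0_2$ by Theorem~\ref{thm:main}.

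For hardness, put $w_n=[x,\,y^{n+1}xy^{-n-1}]$, and consider the groups
\begin{align*}
H_e&=\langle x,y\mid w_n\ (n\in W_e)\rangle,\\
Q_e&=\langle x,y,z\mid w_n\ (n\in W_e),\ [z,w_n]\ (n\in\N)\rangle.
\end{align*}
The group $H_e$ is the semidirect product with $\Z$ of the group generated by $x_i$, for $i\in\Z$, with relations $[x_i,x_{i+n+1}]$ for $n\in W_e$. If $n\notin W_e$, killing all generators of the latter group except $x_0$ and $x_{n+1}$ gives a free group of rank two. So $w_n\ne1$ in $H_e$. The same holds in $Q_e$, which retracts onto $H_e$.

Compute an embedding of $Q_e$ into a finitely presented group $G$. Let $H=\langle x,y\rangle$ and $L=\langle z\rangle$, as subgroups of $G$. Obtain $\Lambda$ from $\Z G$ by adjoining a central element $a$ and elements $v_0,v_1,v_2$. Impose $v_iv_j=0$, and $v_ig=v_i$ for each generator $g$ of $G$, together with
\begin{equation}\label{eq:module}
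xv_1=yv_1=v_1,\qquad zv_2=v_2,\qquad av_0=v_1+v_2.
\end{equation}
This is a finite presentation, computable from $e$. It presents the square-zero extension $\Lambda=\Z[a]G\oplus V$. Here $V$ is the left $\Z[a]G$-module presented by \eqref{eq:module}, with $G$ acting trivially on the right.

Grade $V$ by giving $v_0$ degree $0$ and $a,v_1,v_2$ degree $1$. Then
\[
V^0=\Z G,\qquad V^n\cong\Z[G/H]\oplus\Z[G/L]\quad(n\ge1).
\]
Multiplication by $a$ is injective on $\Z[a]G$, and is bijective $V^n\to V^{n+1}$ for $n\ge1$. It is therefore injective on $\Lambda$ exactly when the map
\[
\varphi:\Z G\to\Z[G/H]\oplus\Z[G/L],\qquad g\mapsto(gH,gL)
\]
is injective.

If $W_e=\N$, then $Q_e=H*L$. The bipartite graph with vertices $G/H\sqcup G/L$ and edges $G$ is then a forest. The support of a nonzero element of $\ker\varphi$ would be a finite nonempty subgraph without leaves. So $\varphi$ is injective.

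If $n\notin W_e$, consider
\[
(1-w_n)(1-z)=(1-z)(1-w_n)\in\Z G.
\]
It is nonzero, since $w_n\ne1$ and the exponent sum of $z$ separates $\{1,w_n\}$ from $\{z,w_nz\}$. The first expression shows that it kills the coset $L$, and the second that it kills $H$. So $\varphi$ is not injective.

By Proposition~\ref{prop:koszul}, $\K(\Lambda,a)$ is externally univalent exactly when $W_e=\N$.
\end{proof}

\begin{cor}
No criterion with finite, mechanically checkable certificates is both sound and complete for external univalence of finite signatures. Neither is any such criterion for its failure.
\end{cor}
\begin{proof}
A $\Pi^0_2$-complete set and its complement are not recursively enumerable.
\end{proof}

Each $\K(\Lambda,a)$ is obtained from an externally univalent theory of dimension at most $2$ by one equation in a contractible type. So neither assertion of Theorem~\ref{thm:dimone} extends to dimension two.

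\section{Applications}

In \cite[\S8]{Boc22}, external univalence is established for type theories with weak identity types and various choices of type formers, axioms, and universes \`a la Tarski without coding functions. By Theorem~\ref{thm:main}, each of them has a left semi-model category of contextual models. We can also add equations for which no parametricity translation has been given.

\begin{cor}
Let $\T_0$ be one of these theories that includes uniqueness of identity proofs. Every extension of $\T_0$ by equations between inner terms is externally univalent.
\end{cor}
\begin{proof}
By saturation and uniqueness of identity proofs, the sorts of terms are $0$-truncated. By Theorem~\ref{thm:dimone}, it remains to show that the sorts of types are $1$-truncated. Their identity types are equivalent to the types of relational equivalences.

By function extensionality and saturation, a path between relational equivalences $E$ and $E'$ amounts to a family of equivalences between $E(x,y)$ and $E'(x,y)$. These types are propositions, since $E$ and $E'$ are one-to-one relations between sets. A relational equivalence between propositions has contractible values, so any two of them are identified. Hence the paths from $E$ to $E'$ form a proposition.
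\end{proof}

This covers equality reflection, as well as strict associativity and commutativity of addition on the natural numbers.

\section{Future work}

\subsection{Non-representable homotopy relations}
Theorem~\ref{thm:main} has no side conditions, but Corollary~\ref{cor:cofibrant} assumes that representable sorts have representable homotopy relations. We do not know whether external univalence is semi-decidable for all finite signatures without equations.

\subsection{Strictification}
The identity types constructed here are weakly stable and have a weak computation rule, as in \cite{Boc22}. We have not addressed the conjectures of that paper on strictification and on embeddings into homotopy type theory. The theory $\K(\Z,2)$ is a small test case for them, since its external univalence does not come from a parametricity translation.

\begin{thebibliography}{SOK94}

\bibitem[AR94]{AR94}
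J.~Ad\'amek and J.~Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem[BH25]{BH25}
C.~Bardomiano Mart\'inez and S.~Henry, \emph{Homotopy languages}, arXiv:2510.02607, 2025.

\bibitem[vdB18]{vdB18}
B.~van den Berg, \emph{Path categories and propositional identity types}, ACM Trans. Comput. Log. 19 (2018). arXiv:1604.06001.

\bibitem[Boc22]{Boc22}
R.~Bocquet, \emph{External univalence for second-order generalized algebraic theories}, arXiv:2211.07487, 2022.

\bibitem[Boc23]{Boc23}
R.~Bocquet, \emph{Towards coherence theorems for equational extensions of type theories}, arXiv:2304.10343, 2023.

\bibitem[Chi14]{Chi14}
M.~Chiodo, \emph{On torsion in finitely presented groups}, Groups Complex. Cryptol. 6 (2014). arXiv:1107.1489.

\bibitem[GG08]{GG08}
N.~Gambino and R.~Garner, \emph{The identity type weak factorisation system}, Theoret. Comput. Sci. 409 (2008). arXiv:0803.4349.

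\bibitem[Hen16]{Hen16}
S.~Henry, \emph{Algebraic models of homotopy types and the homotopy hypothesis}, arXiv:1609.04622, 2016.

\bibitem[Hen20]{Hen20}
S.~Henry, \emph{Weak model categories in classical and constructive mathematics}, Theory Appl. Categ. 35 (2020). arXiv:1807.02650.

\bibitem[KL18]{KL18}
K.~Kapulkin and P.~LeF. Lumsdaine, \emph{The homotopy theory of type theories}, Adv. Math. 337 (2018). arXiv:1610.00037.

\bibitem[Lan18]{Lan18}
E.~Lanari, \emph{A semi-model structure for Grothendieck weak 3-groupoids}, arXiv:1809.07923, 2018.

\bibitem[Mak95]{Mak95}
M.~Makkai, \emph{First order logic with dependent sorts, with applications to category theory}, preprint, 1995.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The Grothendieck homotopy hypothesis via elementary expansions}, preprint, \url{https://github.com/openai/math}, 2026.

\bibitem[Rog67]{Rog67}
H.~Rogers, \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

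\bibitem[SOK94]{SOK94}
C.~Squier, F.~Otto and Y.~Kobayashi, \emph{A finiteness condition for rewriting systems}, Theoret. Comput. Sci. 131 (1994).

\bibitem[TTS21]{TTS21}
N.~Tabareau, \'E.~Tanter and M.~Sozeau, \emph{The marriage of univalence and parametricity}, J. ACM 68 (2021).

\bibitem[Uem23]{Uem23}
T.~Uemura, \emph{A general framework for the semantics of type theory}, Math. Structures Comput. Sci. 33 (2023). arXiv:1904.04097.

\end{thebibliography}

\end{document}
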